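\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact Breakdown of Bose-Fermi Duality in the Temporal Correlations of 1D Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the temporal pair correlation function of one-dimensional bosons with that of the fermions and anyons to which they can be mapped. For any repulsive coupling, particle number, eigenstate and statistical angle, we derive an exact sum rule for the rapidity distribution left by the first detection. Combined with linearized generalized hydrodynamics, it determines the correlations at long delay $\tau$. In the strongly interacting ground state the antibunching decays as $1/\tau$, and the ratio of the bosonic to the fermionic amplitude is $(4/\pi^2)(1-\pi^2/\gamma)$ to first order in the inverse coupling $1/\gamma$. In the Tonks-Girardeau limit we obtain the correlation function at all delays and temperatures. At short delay we prove a universal scaling law, which shows that the duality fails in every eigenstate and at every finite coupling.
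\end{abstract}

\maketitle

In one dimension (1D), exchange statistics can be traded for interactions. The Lieb-Liniger (LL) gas of bosons \cite{lieb,kbi} shares its spectrum and its density correlations with a gas of fermions \cite{girardeau,cheon} and with a family of anyons \cite{kundu}. A detector that removes the particles it counts is nevertheless sensitive to the statistics. Guarrera \emph{et al.} measured the temporal pair correlation function of 1D bosons with an electron beam, and found in ground-state simulations of $25$ particles that it differs from that of the dual fermions \cite{guarrera}. To our knowledge this difference has not been calculated analytically at finite coupling.

The obstacle is that the first detection leaves the gas in a superposition of infinitely many eigenstates. The individual amplitudes are known for any statistics \cite{piroli}, but the rapidity distribution, which governs the later evolution, requires their sum. For bosons, Bouchoule, Doyon and Dubail evaluated this sum numerically, and analytically in the ideal and Tonks-Girardeau (TG) limits \cite{bdd}. Its second moment \cite{hutsalyuk}, its tails \cite{tan} and its analogue for hard-core lattice bosons \cite{riggio} have also been obtained. In this work we carry out the sum for arbitrary statistics and coupling, and we determine how the statistics enters the pair correlations at long and at short delay.

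We consider $N\geq2$ particles on a ring of length $L$, with density $\rho=N/L$ and Hamiltonian $H=-\frac12\sum_b\partial_b^2+c\sum_{b<b'}\delta(x_b-x_{b'})$. The mass and $\hbar$ are set to one, and $c=\gamma\rho>0$. The field with statistical angle $\kappa$ is $\hat\Psi_\kappa(x)=e^{i\kappa\hat N_<(x)}\hat\Psi(x)$, where $\hat\Psi$ is the Bose field and $\hat N_<(x)$ counts the particles to the left of $x$. Bosons have $\kappa=0$ and the dual fermions have $\kappa=\pi$. The observable is
\begin{equation}
g^{(2)}_\kappa(\xi,\tau)=\rho^{-2}\,\langle\hat\Psi^\dagger_\kappa(0)\,\hat\rho(\xi,\tau)\,\hat\Psi_\kappa(0)\rangle .
\end{equation}
Its equal-time contact value, denoted by $g^{(2)}(0,0)$, is independent of $\kappa$.

We take scalar products over the ordered sector $0<x_1<x_2<\dots<L$. The gas is initially in a normalized periodic eigenstate $|\lambda\rangle$ with rapidities $\lambda_1,\dots,\lambda_N$. The first detection leaves the wavefunction $\phi=\hat\Psi(0)|\lambda\rangle$, together with a phase step $\kappa$ at the origin. On the ring, this means that $\phi$ evolves with the twisted boundary condition \cite{kundu}
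\begin{equation}
\chi(x_1,\dots,x_{N-2},L)=e^{-i\kappa}\chi(0,x_1,\dots,x_{N-2}).
\label{eq:twist}
\end{equation}
The corresponding normalized Bethe states $|\mu\rangle$ are the periodic ones boosted by $-\kappa/L$, and they form a basis \cite{dorlas}. The mean change of the rapidity distribution per detection is $D_\kappa/\rho$, with
\begin{equation}
D_\kappa(k)=\sum_\mu|\langle\mu|\phi\rangle|^2\Big[\sum_{b=1}^{N-1}\delta(k-\mu_b)-\sum_{j=1}^N\delta(k-\lambda_j)\Big].
\end{equation}

To state the result we introduce the kernel $K(k)=2c/(k^2+c^2)$, the Gaudin matrix $\mathcal G_{jl}=\delta_{jl}[L+\sum_{j'}K(\lambda_j-\lambda_{j'})]-K(\lambda_j-\lambda_l)$ and the vectors $h^{(b)}_j=\sum_l(\mathcal G^{-1})_{jl}\lambda_l^b$. To a subset $J$ of $n$ rapidities we assign the weight
\begin{equation}
w_J=(n!)^2\det\big[h^{(b)}_j\big]_{j\in J,\;0\le b<n}\prod_{j<l\in J}\frac{\lambda_l-\lambda_j}{(\lambda_l-\lambda_j)^2+c^2}.
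\label{eq:w}
\end{equation}
These are the terms of Pozsgay's formula $\langle\hat\Psi^{\dagger n}\hat\Psi^n\rangle=\sum_{|J|=n}w_J$ \cite{pozsgay}. We write $p_J$ for the product and $a_J$ for the mean of the numbers $y+i\lambda_j$ with $j\in J$. The variance of these $n$ rapidities is $V_J=\frac1n\sum_{J}\lambda_j^2-(\frac1n\sum_J\lambda_j)^2$.

Our main result is that, for every $N$, $L$, $c$, $\kappa$ and $|\lambda\rangle$,
\begin{equation}
\int dk\,e^{-isk}D_\kappa(k)=\sum_{j=1}^N\mathop{\rm Res}_{y=-i\lambda_j}e^{sy}R_\kappa(y),\qquad 0\le s\le L,
\label{eq:main}
\end{equation}
where, with $z=e^{i\kappa}$ and $0^0=1$,
\begin{eqnarray}
R_\kappa(y)&=&-\frac1L\sum_j\frac1{y+i\lambda_j}-\sum_{|J|=2}\frac{w_J}{p_J}\nonumber\\
&&+\sum_{n=2}^N\frac{[c(1-z)]^{n-2}}{n-1}\sum_{|J|=n}\frac{w_J}{p_J^2}
\Big[z\Big(a_J+\frac{n-1}{2}c\Big)^2+\frac{V_J}{n-1}+\frac{n+1}{12}c^2\Big].
\label{eq:R}
\end{eqnarray}
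Negative $s$ follow by complex conjugation and thermal averages by linearity. Equation~(\ref{eq:main}) has no finite-size corrections and involves only the initial rapidities. It fixes $D_\kappa$ down to a resolution of order $1/L$.

The role of the statistics is explicit in Eq.~(\ref{eq:R}). For $\kappa\neq0$ the weights of all local $n$-body correlations contribute, while those with $n\geq3$ drop out for bosons. Moreover, the coefficient of $y^{-2}$ at large $y$ has real part $-2\sin^2(\kappa/2)\rho^2g^{(2)}(0,0)$. This is a kink at $s=0$, which corresponds to a coarse-grained tail $D_\kappa\simeq(2/\pi)\sin^2(\kappa/2)\rho^2g^{(2)}(0,0)/k^2$ in place of the bosonic $k^{-4}$ tail \cite{tan}.

We now prove Eq.~(\ref{eq:main}), in units where $c=1$. The idea is to turn a conserved charge into boundary terms by means of a Green identity. The sum over $\mu$ can then be done by completeness. Let
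\begin{equation}
\chi_u(x)=\sum_P\prod_{b<b'}\Big(1-\frac{i}{u_{P_{b'}}-u_{P_b}}\Big)e^{i\sum_bu_{P_b}x_b}
\end{equation}
be the Bethe function of $M$ distinct real rapidities. We impose no boundary condition on it and regard it as a function on all of $\mathbb R^M$. The operators below act on finite combinations of such functions, plane wave by plane wave.

For $y>0$ we set $p_b=y+\partial_b$. Baxter's polynomial $Q=\prod_bp_b$ and the charge $\Gamma=\partial_y\ln Q=\sum_bp_b^{-1}$ are diagonal on the $\chi_u$. Three operators $\psi$, $E$ and $F$ remove the first particle: they apply $1$, $p_1^{-1}$ and $p_1$, respectively, and then set $x_1=0$. The operators $\psi_L$, $E_L$ and $F_L$ do the same to the last particle at $x_M=L$, and they commute with the left ones. A tilde denotes the replacement $p_b\to y-\partial_b$.

The contact condition states that $(p_{b+1}-p_b-1)\chi_u$ is odd under $x_b\leftrightarrow x_{b+1}$. At $x_b=x_{b+1}$ we may therefore replace $p_{b+1}-p_b$ by $1$ whenever it multiplies an expression symmetric in $p_b$ and $p_{b+1}$. Together with the definitions this gives
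\begin{equation}
\psi Q=QF,\quad EQ=Q\psi,\quad[\Gamma,\psi]=-E,\qquad
[\psi,E]=E^2,\quad[F,\psi]=\psi^2,\quad[F,E]=E\psi+\psi E.
\label{eq:algebra}
\end{equation}
At the right end the last three commutators change sign. The first two relations also hold with tildes.

For any two $M$-particle combinations $\alpha$ and $\beta$ we have the Green identity
\begin{equation}
\sum_k\frac1{k!}\langle\tilde Q\psi_L^k\alpha|\psi_L^k\beta\rangle=\sum_k\frac1{k!}\langle\psi^k\alpha|Q\psi^k\beta\rangle .
\label{eq:green}
\end{equation}
It is trivial for $M=0$, and we proceed by induction. Move the left end of the interval from $0$ to $x_0$. At $x_0=L$ only the terms $k=M$ survive and the two sides agree, so it suffices to compare their derivatives in $x_0$. The moving limit of integration contributes $-\langle\psi\,\cdot|\psi\,\cdot\rangle$ to the derivative of each scalar product. By $\psi\tilde Q=\tilde Q\tilde F$ and the induction hypothesis, the derivative of the left side is $-\sum_k\langle\psi^k\tilde F\alpha|Q\psi^{k+1}\beta\rangle/k!$. On the right side the moving limit gives $-\sum_k\langle\psi^{k+1}\alpha|QF\psi^k\beta\rangle/k!$. In addition the removal point moves, and the contact condition yields
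\begin{equation}
\frac{\partial_{x_0}\psi^{k+1}}{k+1}=\Big(y+\frac k2\Big)\psi^{k+1}-\psi^k\tilde F=F\psi^k-\Big(y+\frac k2\Big)\psi^{k+1}.
\end{equation}
Using the first form in the bra and the second in the ket, the two derivatives coincide. This proves Eq.~(\ref{eq:green}).

With the notation $B(\alpha\otimes\beta)=\langle\alpha|\beta\rangle$, the identity is equivalent to
\begin{equation}
B\,(\tilde Q\otimes1)=B\,(1\otimes Q)\exp(\psi\otimes\psi-\psi_L\otimes\psi_L).
\label{eq:green2}
\end{equation}
All such series terminate, since each factor removes a particle. Setting $A=\tilde E\otimes\psi-\tilde E_L\otimes\psi_L$, we can also write Eq.~(\ref{eq:green2}) as $B(\tilde Q^{-1}\otimes Q)=Be^{-A}$. We differentiate Eq.~(\ref{eq:green2}) in $y$ and multiply on the right by $\tilde Q^{-1}\otimes1$, which gives $B(\tilde\Gamma\otimes1)=Be^{-A}(1\otimes\Gamma)e^A$. The nested commutators follow from Eq.~(\ref{eq:algebra}), and we obtain
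\begin{equation}
\langle\tilde\Gamma\alpha|\beta\rangle=\langle\alpha|\Gamma\beta\rangle+\sum_{m\ge1}\frac{(-1)^m}{m}
\Big[\langle\tilde E^m\alpha|E^m\beta\rangle-\langle\tilde E_L^m\alpha|E_L^m\beta\rangle\Big].
\label{eq:green3}
\end{equation}

We apply this to $\alpha=\mu$ and $\beta=\phi=\psi\lambda$. By the Bethe equations, a removal at $L$ acts on $\lambda$ as the same removal at $0$. On $\mu$ it does so up to the factor $e^{-i\kappa}$. Since left and right operators commute,
\[
\tilde E_L^m\mu=e^{-i\kappa m}\tilde E^m\mu,\qquad E_L^m\phi=\psi E^m\lambda=(E^m\psi+mE^{m+1})\lambda .
\]
Furthermore $\Gamma\phi=\Gamma_\lambda\phi-E\lambda$, where a subscript denotes the eigenvalue. We multiply Eq.~(\ref{eq:green3}) by $\langle\phi|\mu\rangle$ and sum over $\mu$, using
\begin{equation}
\sum_\mu\langle\mu|\phi\rangle\,\tilde E^m\mu=\tilde E^m\phi+O(e^{-yL}),\qquad y\to\infty .
\label{eq:complete}
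\end{equation}
The result is
\begin{equation}
\int\frac{D_\kappa(k)\,dk}{y+ik}=\sum_{m\ge0}\langle\tilde E^m\psi\lambda|O_m\lambda\rangle+O(e^{-yL}),\qquad
\sum_mO_m=\ln\Big(\frac{1+zE}{1+E}\Big)\psi-\frac{E}{1+zE},
\label{eq:sum}
\end{equation}
where $O_m$ is the part of the series that removes $m+1$ particles.

Equation~(\ref{eq:complete}) needs justification. The operator $\tilde E^m$ integrates $x_1,\dots,x_m$ over $[0,\infty)^m$ with weight $e^{-y(x_1+\dots+x_m)}$, and so it probes points outside the ordered sector. Consider $\Phi=\sum_\mu\langle\mu|\phi\rangle\mu$ on $\mathbb R^M$, with $M=N-1$. Its wave vectors are the unique solutions of $L\mu_b+2\sum_{b'}\arctan(\mu_b-\mu_{b'})=2\pi I_b-\kappa$ for distinct lattice points $I$ \cite{kbi}. The left side is Lipschitz, so the wave vectors are uniformly separated. By the Gaudin norm formula \cite{kbi}, every plane wave of a normalized $\mu$ has modulus $(\det\mathcal G_\mu)^{-1/2}\le L^{-M/2}$. The coefficients of $\Phi$ are thus square summable. Bessel's inequality for separated frequencies \cite{polya} shows that the series converges in $L^2$ on every unit cube, with a bound independent of the cube. The region where some $x_b>L$ therefore contributes $O(e^{-yL})$, and it remains to show that $Y=\Phi-\phi$ vanishes on $[0,L]^M$.

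By completeness, $Y=0$ in the ordered sector. Integrating the contact condition gives the Gutkin-Sutherland relation \cite{gutkin}
\begin{equation}
Y(x)-Y(s_bx)=\int_0^{x_{b+1}-x_b}dx'\;Y(\dots,x_b+x',x_{b+1}-x',\dots),
\end{equation}
where $s_b$ exchanges $x_b$ and $x_{b+1}$. This relation survives local $L^2$ limits. Suppose that $Y=0$ in the part of $[0,L]^M$ with $|x|^2\le d$, and let $\|\cdot\|$ be the $L^2$ norm on the adjacent shell $d<|x|^2<d+\epsilon^2$ of the cube. The segment of integration stays in the cube and in the ball of radius $|x|$, and any line meets the shell over a length of at most $2\epsilon$. Hence $\|Y-Y\circ s_b\|\le2\epsilon\|Y\|$. Every sector is reached from the ordered one by at most $M^2$ exchanges, so $\|Y\|^2\le M!\,(2\epsilon M^2)^2\|Y\|^2$. For a small $\epsilon$ independent of $d$, this forces $Y=0$ on the shell. Starting from $d=0$, finitely many steps cover the cube, and Eq.~(\ref{eq:complete}) follows.

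We next evaluate the scalar products in Eq.~(\ref{eq:sum}). Sorting the plane waves according to the set $J$ of removed rapidities, we have
\begin{equation}
\psi^n\lambda=\sum_{|J|=n}\phi_J,\qquad
\phi_J=n!\prod_{j\in J,\,l\notin J}\frac{\lambda_j-\lambda_l+i}{\lambda_j-\lambda_l}\;\frac{\chi_{\lambda\setminus J}}{\|\chi_\lambda\|}.
\label{eq:phiJ}
\end{equation}
Inserting a function of $p_1,\dots,p_n$ before the removal multiplies $\phi_J$ by a number, which we denote by $\langle\cdot\rangle_J$. Symmetric functions take their values on $J$. The contact condition gives $\langle p_{b+1}\rangle_J=\langle p_b\rangle_J+1$, and it makes $\langle p_bp_{b'}\rangle_J-\langle p_b\rangle_J\langle p_{b'}\rangle_J$ the same for all $b\ne b'$. Summing over $b$, and over the pairs $b\neq b'$, fixes the constants:
\begin{equation}
\langle p_b\rangle_J=a_J+b-\frac{n+1}2,\qquad
\langle p_bp_{b'}\rangle_J=\langle p_b\rangle_J\langle p_{b'}\rangle_J+\frac{V_J}{n-1}+\frac{n+1}{12}.
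\label{eq:moments}
\end{equation}

For a product $O$ of $n$ left operators we define $\Omega_n(O)=\langle\psi^n\lambda|QO\lambda\rangle/Q_\lambda$. We let $a$ and $a^*$ multiply $\phi_J$ by $a_J$ and by its complex conjugate. Now insert $\alpha=\psi^m\tilde F\lambda$ and $\beta=O_m\lambda$ in Eq.~(\ref{eq:green2}). The left side is $Q_\lambda\langle\tilde E^m\psi\lambda|O_m\lambda\rangle$. On the right, the term with $k$ removals at $0$ and $j$ removals at $L$ has coefficient $(-1)^j/(j!\,k!)$ and ket $Q\psi^kO_m\psi^j\lambda$. With $n=m+k+j+1$, its bra is
\[
\psi^{k+m}\tilde F\psi^j\lambda=\Big(a^*+\frac{n-1}2-j\Big)\psi^n\lambda .
\]
One integration by parts of the total momentum moves $a^*$ to the ket:
\[
\langle a^*\psi^n\lambda|QO\lambda\rangle=\langle\psi^n\lambda|aQO\lambda\rangle-\frac1n\langle\psi^{n+1}\lambda|(\psi-\psi_L)QO\lambda\rangle ,
\]
where $(\psi-\psi_L)QO\lambda=Q[F,O]\lambda$. Collecting terms, the sum in Eq.~(\ref{eq:sum}) becomes
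\begin{equation}
\Omega_1(aU_1)+\sum_{n\ge2}\Omega_n\Big[\Big(a+\frac{n-1}2\Big)U_n+U_{n-1}\psi-\frac{[F,U_{n-1}]}{n-1}\Big].
\label{eq:reduced}
\end{equation}
Here $U_n$ is the part of $e^\psi(\sum_mO_m)e^{-\psi}$ that removes $n$ particles.

Since $e^\psi Ee^{-\psi}=E/(1-E)$, we find $\sum_nU_n=\ln(1-\sigma E)\psi-E/(1-\sigma E)$ with $\sigma=1-z$. Thus $U_1=-E$, and $U_n=-\sigma^{n-1}\psi E^{n-1}/(n-1)$ for $n\ge2$. Equation~(\ref{eq:algebra}) gives $[F,E^k]=2k\psi E^k-k^2E^{k+1}$, and therefore
\begin{equation}
U_{n-1}\psi-\frac{[F,U_{n-1}]}{n-1}=
\begin{cases}\psi E,&n=2,\\[2pt]
\dfrac{\sigma^{n-2}}{n-1}\big(\psi^2E^{n-2}+\psi E^{n-1}\big),&n\ge3.\end{cases}
\end{equation}
The quantities $\Omega_n(\psi E^{n-1})$ and $\Omega_n(\psi^2E^{n-2})$ are sums over $J$ of $\langle\psi^n\lambda|\phi_J\rangle/p_J^2$, multiplied by $\langle p_n\rangle_J$ and $\langle p_{n-1}p_n\rangle_J$, respectively. For $n\geq3$, Eq.~(\ref{eq:moments}) then produces the prefactor and the square bracket of Eq.~(\ref{eq:R}). For $n=2$ it gives $z(a_J+\frac12)^2+\frac14-a_J^2$, which is the same bracket minus $p_J=a_J^2+V_J$. For $n=1$ it gives $-p_J$, and $w_J=1/L$. Expression~(\ref{eq:reduced}) therefore equals $R_\kappa(y)$, provided that $\langle\psi^n\lambda|\phi_J\rangle=w_J$.

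This equality is the termwise version of Pozsgay's formula. It follows from Slavnov's scalar product \cite{slavnov}, which for arbitrary complex $u_1,\dots,u_N$ reads
\begin{eqnarray}
\frac{\langle\chi_\lambda|\chi_u\rangle}{\|\chi_\lambda\|^2}&=&\prod_{j<l}\frac{\lambda_l-\lambda_j}{u_l-u_j}\;\frac{\det T_j(u_l)}{\det T_j(\lambda_l)},\\
T_j(u)&=&\frac{e^{iuL}\prod_{l\ne j}(u-\lambda_l-i)-\prod_{l\ne j}(u-\lambda_l+i)}{i(u-\lambda_j)},\nonumber
\end{eqnarray}
with $T_j(\lambda_l)=\mathcal G_{jl}\prod_{j'\ne l}(\lambda_l-\lambda_{j'}+i)$. Set $u_l=\lambda_l$ for $l\notin J$, and send the other $n$ rapidities to $+i\infty$ at fixed ratios. They confine $n$ particles to the origin, so that $\langle\chi_\lambda|\chi_u\rangle\simeq\langle\psi^n\chi_\lambda|\chi_{\lambda\setminus J}\rangle\prod_{l\in J}(i/u_l)$. In the same limit, $T_j(u)$ is $i\prod_l(u-\lambda_l+i)$ times $[(u-\lambda_j)(u-\lambda_j+i)]^{-1}$. The coefficient of $u^{-b-2}$ in the last factor is a polynomial in $\lambda_j$ with leading term $(b+1)\lambda_j^b$. The $n$ columns thus reduce to $\lambda_j^0,\dots,\lambda_j^{n-1}$, with a factor $n!$ and a Vandermonde determinant that cancels against the prefactor. Cramer's rule gives
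\[
\frac{\langle\psi^n\chi_\lambda|\chi_{\lambda\setminus J}\rangle}{\|\chi_\lambda\|^2}=\frac{w_J}{n!}\prod_{j\in J,\,l\notin J}\frac{\lambda_j-\lambda_l}{\lambda_j-\lambda_l+i},
\]
which by Eq.~(\ref{eq:phiJ}) is the required equality.

We have shown that the Laplace transforms of the two sides of Eq.~(\ref{eq:main}), taken over all $s\geq0$, differ by $O(e^{-yL})$. The difference $f(s)$ of the two sides is continuous and polynomially bounded, so $\int_0^Le^{y(L-s)}f(s)ds$ stays bounded as $y\to\infty$. By the theorem on bounded moments \cite{mikusinski}, this implies $f=0$ on $[0,L]$. The proof is complete.

We now restore $c$ and turn to $g^{(2)}_\kappa$ at long delay. In the thermodynamic limit the state is described by a rapidity density $\rho_p(k)$, with dressed charge $Z=1+K*\rho_p$ and filling $\vartheta=2\pi\rho_p/Z$. The sum over $|J|=n$ becomes $(L^n/n!)\int\prod_j\rho_p(\lambda_j)d\lambda_j$, and $Lh^{(b)}$ tends to the solution of $Zh_b-K*(\rho_ph_b)=k^b$ \cite{pozsgay}. We take the limit term by term. The series converges uniformly in $N$ at least when all rapidities obey $|\lambda_j|\le q<2c$, which includes the ground state for $\gamma>\pi/2$ \cite{convergence}. Equation~(\ref{eq:main}) then gives $D_\kappa(k)=\pi^{-1}{\rm Re}\,R_\kappa(0^+-ik)$.

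To propagate this excess we use linearized generalized hydrodynamics \cite{ghd,doyonspohn}. This is the standard description of ballistic scales, and we assume it here without proof. It states that a localized excess $\delta\rho_p$ splits into modes of amplitude $\delta\rho_p-\vartheta\,K*\delta\rho_p/2\pi$, which move with velocity $v=h_1$ and carry $Z$ particles each. Conditioning on the first detection also selects the fluctuations already present in the ensemble, and these add the usual ballistic density correlation \cite{doyonspohn}. Hence
\begin{equation}
g^{(2)}_\kappa(\xi,\tau)-1\simeq\frac1{\rho^2}\int dk\,\delta\big(\xi-v(k)\tau\big)\,Z
\Big\{\frac1\pi{\rm Re}\big[R_\kappa(0^+-ik)-\vartheta R_\kappa(c-ik)\big]+Z\rho_p(1-\vartheta)\Big\}.
\label{eq:ballistic}
\end{equation}
The last term respects the Bose-Fermi duality. Its violation is entirely contained in $R_\kappa$.

At strong coupling the terms with $n\geq3$ in Eq.~(\ref{eq:R}) start at order $\gamma^{-3}$. For even $\rho_p$ we have $Z\simeq1+2/\gamma$ and $v\simeq k/Z$. In terms of $r(y)=\int dk\,\rho_p(k)/(y+ik)$,
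\begin{equation}
R_\kappa=-r+\frac{1+z}{Z}\,(r^2+\rho r')+\frac{2z}{\gamma}\,(r+yr')+O(\gamma^{-2}).
\label{eq:strong}
\end{equation}
For $\gamma=\infty$ this gives the free-fermion result $D_\pi=-\rho_p$, and at $\kappa=0$ it reproduces the TG loss functional of Ref.~\cite{bdd}. In the ground state $\rho_p=Z/2\pi$ for $|k|<\pi\rho/Z$, so that $r(0^+)=Z/2$, $\rho r'(0^+)=-Z^2/\pi^2$ and $R_\kappa(c)\simeq-1/\gamma$. To first order in $1/\gamma$, Eq.~(\ref{eq:ballistic}) becomes
\begin{equation}
1-g^{(2)}_\kappa(0,\tau)\simeq\frac{1+6/\gamma}{2\pi\rho^2\tau}
\Big[\sin^2\frac\kappa2+\frac4{\pi^2}\Big(1-\frac{\pi^2}\gamma\Big)\cos^2\frac\kappa2\Big].
\label{eq:tail}
\end{equation}
The antibunching thus decays algebraically. Even completely fermionized bosons retain only a fraction $4/\pi^2$ of the fermionic amplitude, and a finite coupling increases the discrepancy.

In the TG limit the hydrodynamic step can be tested, because the dynamics is solvable at all delays. The detection removes a free fermion and multiplies each orbital by $\cos(\kappa/2)\,{\rm sgn}\,x-i\sin(\kappa/2)$, up to a constant phase. For bosons this is the change of boundary condition noted in Ref.~\cite{bdd}, and it acts as a phase imprint \cite{wright}. Free evolution turns ${\rm sgn}\,x$ into ${\rm erf}(x/\sqrt{2i\tau})$. Galilean invariance and Wick's theorem then give, at any temperature,
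\begin{eqnarray}
\rho^2g^{(2)}_\kappa(\xi,\tau)&=&\rho\int dk\,\rho_p|u_k|^2-\Big|\int dk\,\rho_pu_k\Big|^2,\label{eq:TG}\\
u_k&=&e^{ik\xi-ik^2\tau/2}\Big[\cos\frac\kappa2\;{\rm erf}\Big(\frac{\xi-k\tau}{\sqrt{2i\tau}}\Big)-i\sin\frac\kappa2\Big].\nonumber
\end{eqnarray}
At $\xi=0$ and for $\tau\to\infty$ it follows that \cite{asymptotics}
\begin{equation}
\rho^2\tau\big[g^{(2)}_\kappa(0,\tau)-1\big]\to-2\pi\rho_p(0)^2\sin^2\frac\kappa2
+\frac{2\rho}\pi\cos^2\frac\kappa2\int dk\,\frac{\rho_p(k)-\rho_p(0)}{k^2}.
\end{equation}
Equations~(\ref{eq:ballistic}) and (\ref{eq:strong}) give exactly this expression, since $r(0^+)=\pi\rho_p(0)$ and $r'(0^+)$ is the last integral. The ratio $4/\pi^2$ is therefore independent of the hydrodynamic assumption.

We finally discuss short delays, for which no such assumption is needed at any coupling. For every eigenstate and every finite $c$,
\begin{equation}
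\lim_{\tau\to0^+}g^{(2)}_\kappa(\eta\sqrt\tau,\tau)=g^{(2)}(0,0)\,
\Big|\cos\frac\kappa2-i\sin\frac\kappa2\;{\rm erf}\Big(\frac{\eta}{\sqrt{2i}}\Big)\Big|^2,
\label{eq:short}
\end{equation}
with convergence in $L^1$ on bounded intervals of $\eta$. The bosonic profile is flat. Any other statistics opens a hole of width $\sqrt\tau$, at whose center the profile is reduced by $\cos^2(\kappa/2)$. For fermions the antibunching is then complete, however small $\gamma$ is. Since $\chi_\lambda(0,\dots,0)=N!$, we have $g^{(2)}(0,0)>0$. The duality therefore fails in every eigenstate.

To prove Eq.~(\ref{eq:short}), we remove the twist by multiplying with $\prod_be^{i\kappa x_b/L}$. This boost displaces the density by only $O(\tau)$. It turns $\phi$ into a periodic, piecewise Lipschitz function with a phase step at each $x_b=0$. Smoothing the steps over a width $\epsilon$ changes the state by $O(\epsilon^{1/2})$ in norm and leaves a Sobolev norm $\|\cdot\|_{H^1}=O(\epsilon^{-1/2})$. The latter bound persists under both the interacting and the free evolution. The components of the two evolved states with $H>\epsilon^{-2}$ thus have norm $O(\epsilon^{1/2})$. For the components below this energy we use Duhamel's formula and the trace inequality for the contact interaction $H_{\rm int}$,
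\[
|\langle\alpha|H_{\rm int}|\beta\rangle|^2\le{\rm const}\,\|\alpha\|\,\|\alpha\|_{H^1}\|\beta\|\,\|\beta\|_{H^1}.
\]
They bound the difference by $O(\tau\epsilon^{-3/4})$. With $\epsilon=\tau^{4/5}$, the interacting and the free evolution differ by $O(\tau^{2/5})$. This is negligible compared with the norm $O(\tau^{1/4})$ contained in a window $|x_1|\lesssim\sqrt\tau$.

In the free evolution, the density of particle $1$ is unaffected by the motion of the others. As a function of $x_1$, the initial state is the phase step times its value at $x_1=0^+$, plus a Lipschitz remainder that vanishes at the origin. The remainder contributes $O(\tau^{1/2})$ to the norm in the window. On the scale $\sqrt\tau$ the ring becomes the line, where the step $\cos(\kappa/2)-i\sin(\kappa/2)\,{\rm sgn}\,x_1$ evolves into the amplitude in Eq.~(\ref{eq:short}). Its weight is $\|\hat\Psi(0)\phi\|^2=\rho^2g^{(2)}(0,0)$, which completes the proof.

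In summary, we have obtained the exact rapidity distribution produced by detecting one particle of arbitrary statistics in the LL gas, at any repulsive coupling and for any eigenstate. Such distributions are measurable by 1D expansion \cite{wilson}. The breakdown of duality found numerically in Ref.~\cite{guarrera} is thereby expressed through the weights of local correlations. We have proved it directly at short delay for all finite couplings, and we have calculated it at all delays in the TG limit. At finite coupling, the long-delay formulas rely in addition on linearized hydrodynamics. A microscopic derivation of that step, the convergence of the thermodynamic series at weak coupling or nonzero temperature, and the inclusion of a trap are left for future work.

\begin{references}
\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{kbi} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, {\it Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
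\bibitem{girardeau} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{cheon} T. Cheon and T. Shigehara, Phys. Rev. Lett. {\bf 82}, 2536 (1999).
\bibitem{kundu} A. Kundu, Phys. Rev. Lett. {\bf 83}, 1275 (1999); O. I. P\^a\c{t}u, V. E. Korepin, and D. V. Averin, J. Phys. A {\bf 40}, 14963 (2007). We compare different statistics at the same bosonic coupling $c$. A twist of the initial state only shifts all rapidities by a constant.
\bibitem{guarrera} V. Guarrera, D. Muth, R. Labouvie, A. Vogler, G. Barontini, M. Fleischhauer, and H. Ott, Phys. Rev. A {\bf 86}, 021601(R) (2012).
\bibitem{piroli} L. Piroli, S. Scopa, and P. Calabrese, arXiv:2002.12629.
\bibitem{bdd} I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. {\bf 9}, 044 (2020).
\bibitem{hutsalyuk} A. Hutsalyuk and B. Pozsgay, Phys. Rev. E {\bf 103}, 042121 (2021).
\bibitem{tan} I. Bouchoule and J. Dubail, Phys. Rev. Lett. {\bf 126}, 160603 (2021).
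\bibitem{riggio} F. Riggio, L. Rosso, D. Karevski, and J. Dubail, arXiv:2307.02298.
\bibitem{dorlas} T. C. Dorlas, Commun. Math. Phys. {\bf 154}, 347 (1993).
\bibitem{pozsgay} B. Pozsgay, J. Stat. Mech. (2011) P11017, arXiv:1108.6224, Eq.~(5.6) and Sec.~6.
\bibitem{polya} M. Plancherel and G. P\'olya, Comment. Math. Helv. {\bf 10}, 110 (1937). If the vectors $k_\nu$ are uniformly separated, the integral of $|\sum_\nu f_\nu e^{ik_\nu\cdot x}|^2$ over a unit cube is at most $C\sum_\nu|f_\nu|^2$, where $C$ depends only on the separation and the dimension.
\bibitem{gutkin} E. Gutkin and B. Sutherland, Proc. Natl. Acad. Sci. USA {\bf 76}, 6057 (1979).
\bibitem{slavnov} N. A. Slavnov, Theor. Math. Phys. {\bf 79}, 502 (1989).
\bibitem{mikusinski} J. Mikusi\'nski, {\it Operational Calculus} (Pergamon, 1959).
\bibitem{convergence} The matrix $L\mathcal G^{-1}$ has nonnegative entries and unit row sums. In the determinant and in the Vandermonde product of Eq.~(\ref{eq:w}), replace $\lambda^b$ by the monic Chebyshev polynomial on $[-q,q]$, which is bounded by $2(q/2)^b$. This gives $\sum_{|J|=n}|w_J|\le(n!)^3(4\rho)^n(q/2c)^{n(n-1)}$. For $q<2c$ the series therefore converges uniformly in $N$, at fixed $s$ or at fixed $y$ with ${\rm Re}\,y>0$. In the ground state one can take $q=\pi\rho$.
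\bibitem{ghd} O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura, Phys. Rev. X {\bf 6}, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, and M. Fagotti, Phys. Rev. Lett. {\bf 117}, 207201 (2016).
\bibitem{doyonspohn} B. Doyon and H. Spohn, SciPost Phys. {\bf 3}, 039 (2017).
\bibitem{wright} M. D. Girardeau and E. M. Wright, Phys. Rev. Lett. {\bf 84}, 5691 (2000).
\bibitem{asymptotics} At $\xi=0$ the terms odd in $k$ drop out of Eq.~(\ref{eq:TG}). The $\sin^2(\kappa/2)$ term follows by stationary phase. In the $\cos^2(\kappa/2)$ term, put $\zeta=|k|\sqrt{\tau/2i}$ and write $|{\rm erf}\,\zeta|^2-1=|{\rm erfc}\,\zeta|^2-2\,{\rm Re}\,{\rm erfc}\,\zeta$. The integral of this function over $k$ vanishes, so $\rho_p(0)$ may be subtracted from $\rho_p(k)$. Then $|{\rm erfc}\,\zeta|^2\simeq2/(\pi k^2\tau)$ gives the stated limit, while the oscillating part is $O(\tau^{-3/2})$.
\bibitem{wilson} J. M. Wilson \emph{et al.}, Science {\bf 367}, 1461 (2020).
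\end{references}

\end{document}
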